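\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\gr}{\operatorname{gr}}
\begin{document}

\begin{center}
{\LARGE Noether's Second Theorem and\\[4pt] Finite Gauge Transformations}

\bigskip

\textit{Claude. Autonomous unpublished manuscript}

\bigskip
\end{center}

{\small Noether's second theorem is a statement about infinitesimal transformations. We prove a finite form of it. For an analytic Lagrangian, a gauge symmetry of any differential order integrates, at generic analytic solutions, to families of exact smooth solutions which differ from the given one only in an arbitrarily small region. The gauge algebra may be open or reducible. If the generators are of first order in the fields, the result holds at every analytic solution. For polynomial Lagrangians with reduced field equations we also prove the converse. Analyticity of the solution cannot be dropped: we give a cubic Lagrangian with a non-trivial gauge symmetry whose Cauchy problem has exactly one solution for generic smooth data.}

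\section{Introduction}

A gauge symmetry is usually taken to imply that the field equations do not determine the fields. The reasoning is that of Einstein's hole argument: apply to a solution a gauge transformation that is trivial outside a small region, and a second solution results.\footnote{For the connection with Noether's theorems see Brown and Brading (2002) and Fatibene, Francaviglia and Mercadante (2010).} This step needs a \textit{finite} transformation. The three theorems collected by Brading and Brown (2000) concern infinitesimal ones, whose coefficients may depend on derivatives of the fields. For such transformations the flow is governed by a partial differential equation, which may have no solution. Noether (1918, section 4) already observed that the finite transformations can involve infinitely many derivatives.

Later work has extended the infinitesimal theory to arbitrary order, to open and reducible algebras, and to background fields and constraints (Barnich, Brandt and Henneaux, 2000; Bashkirov \textit{et al.}, 2005; Hydon and Mansfield, 2011; T\'oth, 2017; Abakumova and Lyakhovich, 2026). The results closest to ours are the following. Olver (1986; 1993, section 5.3) relates gauge symmetry to underdetermination, the latter being defined by identities among the equations. Lyakhovich and Sharapov (2009, 2014) construct all infinitesimal gauge symmetries in one and two dimensions, and relate them to the arbitrary functions in a normal form of the equations. For linear equations, treated with constant coefficients by Lyakhovich, Piontkovski and Sharapov (2026), infinitesimal and finite transformations coincide. Gromov (1986, section 2.3) deforms solutions locally when the linearised equations have a differential right inverse, but this hypothesis is incompatible with a non-trivial Noether identity. We know of no earlier theorem that integrates a general gauge symmetry of a nonlinear field theory to solutions changed only in a compact region.

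Our main result, Theorem 2, does this for every order and every dimension. Section 2 formulates the problem and proves an existence lemma. Section 3 applies the lemma to the transformations considered by Brading and Brown, and section 4 treats arbitrary order. Section 5 gives the converse. In section 6 we show that the hole argument can fail for smooth solutions, even within Brading and Brown's class.

\section{Basis of the Theorems}

Let $\psi=(\psi^1,\dots,\psi^m)$ be real fields on $\mathbb R^n$. Fix a connected open set in a jet space of finite order. Let $\A$ be the ring of functions that are real-analytic on this set and polynomial in the higher derivatives of $\psi$. For polynomial theories, $\A$ may instead be the ring of polynomials in $x$, $\psi$ and the derivatives of $\psi$. We write $D_\mu$ for the total derivatives. For $f\in\A$ we write $f[\psi]$ for its value on a field, and
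\[
f'=\Big(\sum_I\frac{\partial f}{\partial\psi^i_I}\,D^I\Big)_{i=1,\dots,m}
\]
for its linearisation, a row of operators. Let $L\in\A$ be a Lagrangian, $E$ the column of its Lagrange expressions, and $[E]$ the ideal generated by all $D^IE_i$.

A \textit{gauge symmetry} is an $m\times\rho$ matrix $R$ of operators in the $D_\mu$, with coefficients in $\A$, such that $\delta_p\psi=Rp$ changes $L$ by a divergence for every $p(x)$. Noether's second theorem says that this is equivalent to the identity
\begin{equation}
R^\dagger E\equiv0 .\label{noether}
\end{equation}
Put $A(p):=(Rp)'$. Applying the Euler operator to $\delta_pL$ gives $\delta_pE\equiv-A(p)^\dagger E$, so $\delta_p$ preserves $[E]$ (Olver, 1993, section 5.3).

A finite transformation of a solution $\psi_0$ is obtained by solving
\begin{equation}
\partial_s\Psi=R[\Psi]\,p,\qquad\Psi(0,x)=\psi_0(x),\label{flow}
\end{equation}
where $p=p(s,x)$. Suppose $\psi_0$ is analytic and $p$ is a formal power series in $s$ with analytic coefficients. Then (\ref{flow}) has a unique formal solution $\Psi^*$, and $E[\Psi^*]=0$ because $\delta_p$ preserves $[E]$. The difficulty is to obtain an actual solution, with $p$ of compact support.

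For a concrete case, take $L=\lambda(w_x-y_{xx}^2)$ on the domain $y_{xxxx}\neq0$. It is invariant under
\begin{equation}
\delta y=p_x/y_{xxxx},\qquad\delta w=2(y_{xx}\,\delta y_x-y_{xxx}\,\delta y+p),\qquad\delta\lambda=0.\label{hilbert}
\end{equation}
The flow $y_s=p_x/y_{xxxx}$ is forward or backward parabolic according to the sign of $p_x$, and both signs occur if $p\neq0$ has compact support. So one cannot expect to prescribe $p$ for all $s$. We prescribe it only at $s=0$.

On the cube $Q=\{|x^\mu-x_0^\mu|<\pi\varepsilon/2\}$ introduce coordinates $z\in\mathbb R^n$ by $x^\mu=x_0^\mu+\varepsilon\arctan z^\mu$. Call a parameter \textit{admissible} if it equals $P(z)e^{-z\cdot z}$ on $Q$, with $P$ a vector of real polynomials, and vanishes outside $Q$. Admissible parameters are smooth, and they realise every finite jet at every point of $Q$.

We say that an admissible $q$ \textit{integrates at} $\psi_0$ if, for $|s|$ small, there are $C^\infty$ functions $\Psi(s,x)$ and $p(s,x)$ satisfying (\ref{flow}) and
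\[
E[\Psi]=0,\qquad p(0,x)=q(x),\qquad\Psi=\psi_0\ \text{ and }\ p=0\ \text{ outside }Q.
\]
We say that $\psi_0$ has the \textit{hole property} at $x_0$ if, for every neighbourhood of $x_0$, there is a smooth family of solutions $\Psi(s)$ through $\psi_0$ which equals $\psi_0$ outside a compact subset of that neighbourhood and has $\partial_s\Psi|_{s=0}\neq0$. If the analytic operator $R[\psi_0]$ is non-zero near $x_0$, and admissible parameters integrate in all small cubes, then the hole property follows.

\subsection{An Existence Lemma}

A square matrix $B$ of operators in the $D_\mu$ is of \textit{weighted first order} if there are integers $w_i$ with $\operatorname{ord}B_{ij}\le1+w_j-w_i$. Fix $\Delta\in\A$. A \textit{Volterra operator} is a finite sum of products of factors of two kinds:
\begin{enumerate}
\item differential operators in $\partial_s$ and $D_\mu$ whose coefficients are polynomials over $\A[1/\Delta]$ in $p$ and its derivatives;
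\item entries of $(\partial_s-B)^{-1}$, the inverse with zero data at $s=0$, where $B$ is of weighted first order and its coefficients are linear forms over $\A[1/\Delta]$ in $p$ and its $x$-derivatives.
\end{enumerate}
Such an expression can be evaluated at a pair $(\Psi,p)$ whether or not the pair solves (\ref{flow}). Given a finite, possibly empty, column $F$ of elements of $\A$, put
\begin{equation}
\Phi(\Psi,p)=\big(F[\Psi],\ \partial_s\Psi-R[\Psi]p\big),\qquad
\ell(v,\eta)=\big(F'v,\ \partial_sv-A(p)v-R\eta\big).\label{ell}
\end{equation}
Thus $\ell$ is the linearisation of $\Phi$.

\begin{lemma}
Let $\psi_0$ be an analytic solution with $\Delta[\psi_0](x_0)\neq0$. Suppose there are a matrix $G$ of Volterra operators and an integer $N_*$ such that, for every formal parameter $p$ near $x_0$,

(i) $F[\Psi^*]=0$, and

(ii) $\ell G\ell=\ell$ at $(\Psi^*,p)$, on power series that are $O(s^{N_*})$.

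\noindent Then in every sufficiently small cube centred at $x_0$, every admissible parameter integrates at $\psi_0$.
\end{lemma}

The proof is a Newton iteration.\footnote{The weighted norms below are Nagumo's, used as in Walter (1985). Doubling the order of vanishing and then applying Schwarz's lemma is a familiar device in the theory of analytic normal forms. For Newton schemes on complexes compare Hamilton (1977).} For $1\le\theta\le2$ let $\U_\theta\subset\mathbb C\times\mathbb C^n$ be the set on which
\[
r(s,z):=\theta-|s|-4\max_\mu|\operatorname{Im}z^\mu|
\]
is positive. For holomorphic $u$ put $\|u\|_\theta=\sup_{\U_\theta}|u|\,e^{\theta|\operatorname{Re}z|}$, where $|\operatorname{Re}z|=\sum_\mu|\operatorname{Re}z^\mu|$. The function $\arctan$ is bounded on $|\operatorname{Im}z|<\frac12$. Hence, for $\varepsilon$ small, $\psi_0$ and the coefficients of $\Phi$ and $G$ are holomorphic and bounded on $\U_2$, and the coefficients remain so when the jet of $\psi_0$ is slightly perturbed. Fix such an $\varepsilon$. The constants below do not depend on $\theta$, on the decrement $\sigma$, or on the stage of the iteration.

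We have $D_\mu=\varepsilon^{-1}(1+(z^\mu)^2)\,\partial/\partial z^\mu$. Cauchy's estimate, and Schwarz's lemma in $s$, give
\begin{align}
\|\partial_su\|_{\theta-\sigma}+\|D_\mu u\|_{\theta-\sigma}&\le C\sigma^{-3}\|u\|_\theta,\label{cauchy}\\
\|u\|_{\theta-\sigma}&\le e^{-N\sigma/2}\|u\|_\theta\qquad\text{if }u=O(s^N).\label{schwarz}
\end{align}
Let $\nu$ be the highest order of a derivative of $\Psi$ or $p$ occurring in $\Phi$ or in the coefficients of $G$. Call $(\Psi,p)$ \textit{$\kappa$-small on} $\U_\theta$ if all derivatives of $\Psi-\psi_0$ and of $p$, of order at most $\nu$ in $(s,x)$, have norm at most $\kappa$. We claim that for a suitable fixed $\kappa>0$ and integer $c$, all such pairs satisfy
\begin{equation}
\|\Phi(\Psi,p)\|_\theta\le C,\qquad\|Gu\|_{\theta-\sigma}\le C\sigma^{-c}\|u\|_\theta.\label{tame}
\end{equation}

The first bound holds because $F[\psi_0]=0$. For the second, (\ref{cauchy}) deals with factors of the first kind. For a factor of the second kind, put $|u|_k=\sup_{\U_\theta}r^k|u|\,e^{\theta|\operatorname{Re}z|}$. Cauchy's estimate on discs of radius $r/8$, and integration along rays, give
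\[
|\partial u/\partial z^\mu|_{k+1}\le C_k|u|_k,\qquad\Big|\int_0^su\Big|_k\le\frac1k\,|u|_{k+1}\quad(k\ge1).
\]
When $B$ is written in terms of the $\partial/\partial z^\mu$, its coefficients are bounded by $C\kappa$, since the exponential decay of $p$ absorbs the polynomial factors. Measure the $i$th component of a vector by $|\cdot|_{k_0-w_i}$, where $k_0>\max w_i$. In this norm $\int_0^sB$ has operator norm at most $C\kappa$, which is below $\frac12$ for small $\kappa$. The Neumann series for $(\partial_s-B)^{-1}$ therefore converges. Since $r\ge\sigma$ on $\U_{\theta-\sigma}$, (\ref{tame}) follows.

Now define
\[
(\Psi_{k+1},p_{k+1})=(\Psi_k,p_k)-G_k\Phi_k,
\]
where $G_k$ and $\Phi_k$ are evaluated at $(\Psi_k,p_k)$. Suppose that $\Psi_k(0)=\psi_0$ and that the second component of $\Phi_k$ is $O(s^N)$, with $N$ large. Let $\Psi^*$ be the formal solution with parameter $p_k$, and let $\ell_*,G_*$ be evaluated at $(\Psi^*,p_k)$. Comparing Taylor coefficients gives $v:=\Psi_k-\Psi^*=O(s^{N+1})$. By (i),
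\[
\Phi_k=\ell_*(v,0)+O(s^{2N})=O(s^N).
\]
The coefficients of $G_k$ and $G_*$ agree modulo $s^N$, and each factor lowers the order in $s$ by a bounded amount. After enlarging $c$, the increment is therefore $O(s^{N-c})$, and by (ii)
\[
\Phi_{k+1}=(\ell_*-\ell_*G_*\ell_*)(v,0)+O(s^{2N-c})=O(s^{2N-c}).
\]
Starting from a large order $N_0\ge2c$, we obtain $\Phi_k=O(s^{N_k})$ with $N_k\ge2^{k-1}N_0$.

Put $\sigma_k=2^{-k/2}/12$, $\theta_0=2$ and $\theta_{k+1}=\theta_k-3\sigma_k$, so that $\lim\theta_k>1$. Suppose the $k$th pair is $\kappa$-small on $\U_{\theta_k}$. Apply (\ref{schwarz}), (\ref{tame}) and (\ref{cauchy}) in turn. The derivatives of order at most $\nu$ of the increment then have norm on $\U_{\theta_{k+1}}$ at most
\[
C\,2^{k(c+3\nu)/2}\exp\big(-2^{k/2}N_0/48\big).
\]
Choose $N_0$ so large that these numbers have sum less than $\kappa/2$. Then take $p_0=\lambda q$, and let $\Psi_0$ be the Taylor polynomial of degree $N_0$ of the corresponding formal solution. Its coefficient of $s^j$ is $\lambda^j$ times a form of degree $j$ in the derivatives of $q$, with bounded coefficients. So the initial pair is $\kappa/2$-small on $\U_2$ if $\lambda>0$ is small.

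By induction all the pairs are $\kappa$-small, and they converge to a holomorphic pair $(\Psi,p)$, real for real arguments, with $\Psi(0)=\psi_0$ and $p(0)=\lambda q$. The function $\Phi(\Psi,p)$ vanishes to infinite order in $s$, so it is zero. The Taylor series of $\Psi$ is thus a formal solution of (\ref{flow}), whence $E[\Psi]=0$. By (\ref{cauchy}), all derivatives of $\Psi-\psi_0$ and $p$ decay exponentially in $z$, so their extensions by zero outside $Q$ are smooth. Replacing $(\Psi,p)$ by $(\Psi(s/\lambda),\lambda^{-1}p(s/\lambda))$ completes the proof of Lemma 1.

\section{First-Order Gauge Symmetry: Theorem 1}

Brading and Brown (2000) derive their second and third theorems for transformations of the form
\begin{equation}
\delta\psi_i=\sum_\alpha\big(a_{\alpha i}\,p_\alpha+b^\mu_{\alpha i}\,\partial_\mu p_\alpha\big),\label{BB}
\end{equation}
where $a$ and $b$ depend on $x$, $\psi$ and $\partial\psi$. For these, $A(p)$ is an operator of first order.

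\begin{theorem}
Let $R$ be a gauge symmetry for which $A(p)$ is of weighted first order, for instance one of the form (\ref{BB}). Let $\psi_0$ be any analytic solution and $x_0$ any point of its domain. In every sufficiently small cube centred at $x_0$, every admissible parameter integrates at $\psi_0$. If $R[\psi_0]\neq0$ near $x_0$, then $\psi_0$ has the hole property there.
\end{theorem}

To derive this, apply Lemma 1 with $F$ empty, $\Delta=1$ and $Gu=((\partial_s-A(p))^{-1}u,0)$. Then $\ell G$ is the identity. The parameter is never corrected, so in this case $p$ is independent of $s$.

Theorem 1 is a compactly supported version of the Cauchy--Kovalevskaya theorem. It does not apply to (\ref{hilbert}), and the general case needs a different argument.

\section{Gauge Symmetry of Any Order: Theorem 2}

By a \textit{component} of the field equations we mean a prime ideal $\Pp\subset\A$ that is minimal over $[E]$. An analytic solution \textit{belongs to} $\Pp$ if every element of $\Pp$ vanishes on it. Each analytic solution on a connected domain belongs to some component, since the functions vanishing on it form a prime ideal. In characteristic zero, a derivation preserving an ideal preserves the primes minimal over it. Hence $\Pp$ is preserved by $D_\mu$, and by $\delta_p$ for every gauge symmetry and every polynomial $p(x)$.

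\begin{theorem}
Let $R_0$ be a gauge symmetry, of any order in the fields and in the parameters, and let $\Pp$ be a component. There are a gauge symmetry $R=(R_0,R_1)$, obtained by adjoining finitely many iterated commutators to $R_0$, and a function $\Delta\in\A\setminus\Pp$, with the following property.

If $\psi_0$ is an analytic solution belonging to $\Pp$ and $\Delta[\psi_0](x_0)\neq0$, then in every sufficiently small cube centred at $x_0$, every admissible parameter for $R$ integrates at $\psi_0$. If $R_0\neq0$ modulo $\Pp$, then $\Delta$ can be chosen so that $\psi_0$ also has the hole property at $x_0$.
\end{theorem}

In particular, taking the parameter $(q,0)$, each admissible variation $R_0[\psi_0]q$ is tangent to a family of exact solutions. The condition $\Delta\neq0$ is what we mean by `generic'.\footnote{For example, let $\Pp$ be the ideal of a connected, formally integrable analytic equation. Every finite jet of the equation is attained by an analytic solution (Goldschmidt, 1967), and the jets excluded by $\Delta$ form a nowhere dense set.}

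The derivation has three stages. We place $\ell$ in a complex of operators. We then show that the gauge transformations act on the cohomology of this complex with order one, whatever their order on the fields. Finally we use this to construct $G$.

\subsection{The Complex}

Let $K$ be the field of fractions of $\A/\Pp$. It contains $\mathbb R(x)$, because a proper ideal stable under the $D_\mu$ contains no non-zero polynomial in $x$. Let $\D=K[D_1,\dots,D_n]$. This is a left and right Noetherian domain with associated graded ring $K[\xi_1,\dots,\xi_n]$. A filtration of a $\D$-module is \textit{good} if its graded module is finitely generated over $K[\xi]$ and it is exhaustive and bounded below. By lifting a graded resolution, every module with a good filtration has a finite free resolution that is exact on each filtered piece.

Write $p_I$ for $D^Ip$, suppressing the component index of $p$. A matrix of operators that is linear in $p$ can be written uniquely as $\sum p_IX^I$, and also as $\sum Y^Ip_I$, with $X^I$ and $Y^I$ over $\D$. Substituting monomials in $x$ for $p$, in order of increasing degree, gives a principle that we use repeatedly. If for every polynomial $p$ the rows of the matrix lie in a given left submodule, then so do the rows of each $X^I$. The same holds for columns, right submodules and the $Y^I$.

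Let $X,Y$ be gauge symmetries with one parameter and let $g(x)$ be a polynomial. The commutator $[\delta_{Xg},\delta_{Yq}]$, regarded as depending on $q$, is the gauge symmetry $\delta_{Xg}(Y)-(Xg)'Y$. Here a derivation acts on an operator through its coefficients. Close the set of columns of $R_0$ under these operations. The resulting set generates a right submodule of $\D^m$, and finitely many of its members suffice. Let these, beginning with $R_0$, be the columns of $R$. From now on $\delta_p$ and $A(p)$ refer to $R$.

The rows $f'$, for $f\in\Pp$, generate a left submodule of $\D^{1\times m}$. Choose a finite column $F$ of elements of $\Pp$ whose linearisations generate it. Put $d_0=F'$ and $d_{-1}=R$. Then $d_0d_{-1}=0$, since $\delta_p$ preserves $\Pp$. Extend these matrices by finite free resolutions:
\begin{itemize}
\item for $i\ge0$, the rows of $d_{i+1}$ generate all rows $Y$ with $Yd_i=0$;
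\item for $i\le-1$, the columns of $d_{i-1}$ generate all columns $X$ with $d_iX=0$.
\end{itemize}
This gives a bounded complex $d_i:C^i\to C^{i+1}$ of free right $\D$-modules of columns. Its cohomology modules $H^i$ are finitely generated, and vanish for $i<0$.

There are matrices $A_i(p)$, linear in $p$, with $A_0(p)=A(p)$ and
\begin{equation}
\delta_p(d_i)+d_iA_i(p)=A_{i+1}(p)\,d_i.\label{chain}
\end{equation}
For $i=0$, the left side is $(\delta_pF)'$, whose rows are combinations of those of $d_0$. For $i>0$, the left side is annihilated on the right by $d_{i-1}$, by induction, so again $A_{i+1}$ exists. For $i=-1$, the columns of $\delta_p(R)-A(p)R$ lie in the image of $R$ by construction. For $i<-1$, the matrix $\delta_p(d_i)-A_{i+1}d_i$ is annihilated by $d_{i+1}$, so $A_i$ exists.

For $f\in K^\rho$ define $\delta_f$ and $A_i(f)$ by substituting $D^If$ for $p_I$, and put
\[
\nabla_fX=\delta_f(X)-A_i(f)X\qquad(X\in C^i).
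\]
By (\ref{chain}), $\nabla_f$ commutes with the differentials. On each $H=H^i$ it has the following properties:
\begin{enumerate}
\item[(a)] $\nabla_f(hP)=(\nabla_fh)P+h\,\delta_f(P)$ for $h\in H$ and $P\in\D$;
\item[(b)] $\nabla_fh=\sum_I(t^Ih)\,(D^If)$, a finite sum in which $t^Ih\in H$ does not depend on $f$;
\item[(c)] for polynomial $p$ and $q$ there is $f\in K^\rho$ with $[\nabla_p,\nabla_q]=\nabla_f$.
\end{enumerate}

Only (c) needs proof. Put $Z=[\delta_p,\delta_q]\psi$. By (\ref{chain}), $Z=Rf$ modulo $\Pp$, with $f=-A_{-1}(p)q$. So $[\delta_p,\delta_q]=\delta_f$ on $K$. The operator $[\nabla_p,\nabla_q]-\nabla_f$ on $C$ is therefore $\D$-linear, and is given by matrices $\Theta_i$ with $d_i\Theta_i=\Theta_{i+1}d_i$. Direct calculation gives
\[
Z'=\delta_pA(q)-\delta_qA(p)+A(q)A(p)-A(p)A(q),\qquad\Theta_0=A(f)-Z'.
\]
Lift $f$ to $\tilde f$ over the local ring $\A_\Pp$. Linearising the relation $Z-R\tilde f\in\Pp\A_\Pp$ gives $\Theta_0=-R\tilde f'+Y_0d_0$ for some $Y_0$. Then $(\Theta_1-d_0Y_0)d_0=0$, so $\Theta_1=d_0Y_0+Y_1d_1$. Inductively, $\Theta_i=d_{i-1}Y_{i-1}+Y_id_i$. Thus $\Theta$ acts as zero on cohomology, which proves (c).

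\subsection{The Order of the Action on Cohomology}

\begin{lemma}
A finitely generated right $\D$-module $H$ with additive operators $\nabla_f$ satisfying (a), (b) and (c) has a good filtration $H_w$ with $t^IH_w\subset H_{w+1}$ for all $I$.
\end{lemma}

We use the theorem of Gabber (1981), in its form over the dual numbers.\footnote{For involutivity with respect to a refined filtration, compare Kashiwara and Monteiro Fernandes (1986).} \textit{Let $\Lambda$ be a flat $\mathbb Q[\hbar]/(\hbar^2)$-algebra such that $\Lambda/\hbar\Lambda$ is commutative and Noetherian. Let $M$ be a finitely generated $\Lambda$-module, flat over $\mathbb Q[\hbar]/(\hbar^2)$. Then the radical of the annihilator of $M/\hbar M$ is closed under the bracket on $\Lambda/\hbar\Lambda$ defined by $[u,v]=\hbar\{u,v\}$.}

Regard $H$ as a left module by taking formal adjoints, and write $\delta_p=\sum p_I\delta^I$ on $K$. For $k\in K$,
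\begin{equation}
[D_\mu,k]=D_\mu k,\quad[t^I,k]=\delta^Ik,\quad[D_\mu,t^I]=-t^{I-\mu},\quad[t^I,t^J]=\sum_Lk^{IJ}_Lt^L.\label{rel}
\end{equation}
Here $t^{I-\mu}$ has the $\mu$th entry of $I$ lowered by one, and is zero if that entry is zero. The third relation expresses $[D_\mu,\nabla_f]=0$. The fourth follows from (c), because each $t^I$ is a combination of operators $\nabla_{x^J}$ with polynomial coefficients. In it $k^{IJ}_L\in K$, and the sum is finite on each element of $H$.

Choose generators $v_j$ of $H$ and an integer $e$ with $t^Iv_j=0$ for $|I|>e$. For integers $a\ge b\ge1$, give $D_\mu$ weight $b$ and $t^I$ weight $a$. Let $H_w^{a,b}$ be the $K$-span of the words of weight at most $w$ in these operators, applied to the $v_j$. Each commutator in (\ref{rel}) lowers weight by at least $b$. Moving $t^I$ to the right through a word gives
\begin{equation}
t^IH^{a,b}_w\subset H^{a,b}_{w+a-b}\qquad(|I|>e).\label{deep}
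\end{equation}
Thus $\gr^{a,b}H$ is a finitely generated module over the polynomial ring
\[
S=K\big[\xi_\mu,\ \tau^I:|I|\le e+1\big],
\]
where $\xi_\mu$ and $\tau^I$ are the symbols of $D_\mu$ and $t^I$. The $\tau^I$ with $|I|=e+1$ act as zero. By (\ref{rel}), all the $t^I$ raise the order of an expression $\sum P_jv_j$, $P_j\in\D$, by at most a fixed amount. Hence $\dim_KH_w^{a,b}=O(w^n)$, and the support of $\gr^{a,b}H$ has dimension at most $n$.

\textit{Step 1: if $a>b$, every $\tau^I$ is nilpotent on $\gr^{a,b}H$.}

Form the Rees module $\bigoplus_wH^{a,b}_w\zeta^w$. Let $M$ be its quotient by $\zeta^{2b}$, and put $\hbar=\zeta^b$. Then $M$ is flat over $\mathbb Q[\hbar]/(\hbar^2)$. Define a $\zeta$-linear antisymmetric biderivation of $S[\zeta]$ by requiring that brackets within $K$, and among the $\xi_\mu$, vanish, and that
\begin{gather*}
\{\xi_\mu,k\}=D_\mu k,\qquad\{\xi_\mu,\tau^I\}=-\tau^{I-\mu},\\
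\{\tau^I,k\}=\zeta^{a-b}\delta^Ik,\qquad\{\tau^I,\tau^J\}=\zeta^{a-b}\sum_{|L|\le e}k^{IJ}_L\tau^L.
\end{gather*}
Let $\Lambda$ be $S[\zeta]/(\zeta^{2b})$ with the product $uv+\frac12\hbar\{u,v\}$. This product is associative for any biderivation, because $\hbar^2=0$. Since ordered monomials form a basis, $\Lambda$ is presented by these commutation relations together with $\zeta^{2b}=0$.

Let $\xi_\mu$ act on $M$ as $\zeta^bD_\mu$, and $\tau^I$ as $\zeta^at^I$. The relations hold by (\ref{rel}). Indeed, by (\ref{deep}) the omitted terms with $|L|>e$ take values divisible by $\zeta^{a+b}$, and $a+b\ge2b$. So $M$ is a $\Lambda$-module, finitely generated because $M/\zeta M=\gr^{a,b}H$. Gabber's theorem applies, and the radical it concerns contains $\zeta$. Setting $\zeta=0$ and using $a>b$, we find that the radical $\mathfrak r\subset S$ of the annihilator of $\gr^{a,b}H$ satisfies
\begin{equation}
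\tau^I\in\mathfrak r\quad\Longrightarrow\quad\Big(\sum_\mu\tau^{I-\mu}\frac{\partial}{\partial\xi_\mu}\Big)\mathfrak r\subset\mathfrak r.\label{tilt}
\end{equation}

Suppose that some $\tau^I$ is not in $\mathfrak r$. Let $l\le e$ be the largest value of $|I|$ for which this happens, and fix a component of the parameter for which it does. Let $\Sigma$ be the zero set of $\mathfrak r$ over the algebraic closure $\bar K$. Choose $(\xi,\tau)\in\Sigma$ such that the polynomial $\sum_{|I|=l}\tau^IX^I$, in auxiliary variables $X$, is non-zero.

The derivations (\ref{tilt}) with $|I|=l+1$ preserve $\mathfrak r$ and are locally nilpotent. Exponentiating them shows that $\Sigma$ is preserved when $\xi$ is translated by any multiple of a vector $(\tau^{I-\mu})_\mu$. These vectors span $\bar K^n$. For if $\gamma$ is orthogonal to all of them, then
\[
\Big(\sum_\mu\gamma_\mu X^\mu\Big)\Big(\sum_{|I|=l}\tau^IX^I\Big)=0,
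\]
so $\gamma=0$. Hence $\Sigma$ contains $\bar K^n\times\{\tau\}$. Being a weighted cone, it contains $\bar K^n\times\bar K\tau$, which has dimension $n+1$. This contradiction proves Step 1.

\textit{Step 2: the filtration $H^{1,1}_w$ is good.}

Consider the monomials in the $\xi_\mu$ and the $\tau^I$ with $|I|\le e$, multiplied by a generator $v_j$. Identify each with an element of $H$ by fixing an order for its factors. Order the monomials by total degree, then by degree in $\tau$, then lexicographically, and then by $j$. Call a monomial \textit{standard} if it is not a $K$-linear combination of smaller ones in $H$.

The standard monomials of degree at most $w$ form a basis of $H_w^{1,1}$. Multiples of non-standard monomials are non-standard, since reordering produces only terms of lower degree. By Dickson's lemma, finitely many non-standard monomials divide all the others. Express each of these in terms of smaller monomials. If $a/b>1$ is close enough to $1$, then in each of these finitely many expressions no term has greater $(a,b)$-weight than the monomial being expressed.

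Multiplying these relations by monomials in $\gr^{a,b}H$ shows that there every non-standard monomial is a combination of smaller monomials of the same weight. So the standard monomials of weight at most $w$ span $H^{a,b}_w$. They are linearly independent, so no standard monomial vanishes in $\gr^{a,b}H$. By Step 1, their degree in $\tau$ is bounded. Therefore $\gr^{1,1}H$ is finitely generated over $K[\xi]$. Since $t^IH^{1,1}_w\subset H^{1,1}_{w+1}$ by definition, Lemma 2 is proved.

\subsection{Inverting the Linearised Equations}

Let $K\{p\}$ be the polynomial ring over $K$ in $p$ and all its $x$- and $s$-derivatives. Let $\partial_s$ act on $K$ as $\delta_p$, and put $\B=K\{p\}[D_1,\dots,D_n,\partial_s]$. This ring is free as a left $\D$-module. It lies in the ring of formal series $\sum_{k\le k_0}X_k\partial_s^k$ with $X_k\in K\{p\}[D_1,\dots,D_n]$, where every matrix $\partial_s-B$, with $B$ free of $\partial_s$, is invertible. Let $\V$ be the subring generated by $\B$ and the entries of those inverses for which $B$ is of weighted first order and linear in the $p_I$.\footnote{What follows is in the spirit of the Cauchy--Kovalevskaya theorem for $\D$-modules (Kashiwara, 1995).}

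By (\ref{chain}), the matrices $T_i=\partial_s-A_i(p)$ form an endomorphism $T$ of the complex $C\otimes_\D\B$. The cohomology of this complex is $H^i\otimes_\D\B$, on which $T$ acts by
\begin{equation}
h\otimes1\longmapsto h\otimes\partial_s+\sum_It^Ih\otimes p_I.\label{TH}
\end{equation}

Give $H^i$ the filtration of Lemma 2, and choose a finite filtered free resolution $P_\bullet\to H^i$. A basis element of $P_0$ of degree $w$ has an image $h$ with $t^Ih\in H_{w+1}$. Lift each $t^Ih$ to an element of $P_0$ of degree at most $w+1$, and extend by rule (a). This lifts $\nabla_p$ to an operator $\delta_p-B_0$ on $P_0$ which raises the filtration by at most one. The lift preserves the kernel of $P_0\to H^i$, so the construction can be repeated on $P_1,P_2,\dots$.

In this way (\ref{TH}) lifts to an endomorphism of the resolution $P_\bullet\otimes_\D\B$, with components $\partial_s-B_j$. Each $B_j$ is linear in $p$ and of weighted first order, the weights being the degrees of the basis elements. These components are invertible over $\V$. So $T$ acts bijectively on every term of the spectral sequence
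\[
\operatorname{Tor}^\B_j(H^i\otimes_\D\B,\V)\ \Longrightarrow\ H^{i-j}(C\otimes_\D\V),
\]
which has only finitely many non-zero terms. Hence $T$ acts bijectively on the cohomology of $C\otimes_\D\V$.

The mapping cone of $T$ is therefore a bounded exact complex of free $\V$-modules, and so it is contractible. Its differential on $C^0\oplus C^{-1}$ is
\[
(v,\eta)\longmapsto(d_0v,\ T_0v-d_{-1}\eta),
\]
which is the operator $\ell$ of (\ref{ell}). A contracting homotopy supplies a matrix $G$ over $\V$ with $\ell G\ell=\ell$.

The entries of $G$ are finite expressions in the generators of $\V$. Let $\Delta\notin\Pp$ be a common denominator for the finitely many elements of $K$ occurring in them. Choosing representatives in $\A[1/\Delta]$ makes $G$ a matrix of Volterra operators. The identity $\ell G\ell=\ell$ holds in the ring of formal series in $\partial_s^{-1}$ with coefficients in $(\A/\Pp)[1/\Delta]\{p\}$.

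Now let $\psi_0$ be as in the theorem, and let $p$ be any formal parameter. Since $\delta_p$ preserves $\Pp$, all $s$-derivatives of $f[\Psi^*]$ vanish at $s=0$ for every $f\in\Pp$. This gives hypothesis (i) of Lemma 1. It also shows that evaluation at $(\Psi^*,p)$ is a homomorphism on $(\A/\Pp)[1/\Delta]\{p\}$ which commutes with $D_\mu$ and $\partial_s$.

Interpret $\partial_s^{-1}$ as $\int_0^s$. A formal series in $\partial_s^{-1}$ then acts on power series in $s$, because $\int_0^s$ raises their order. A finite product of such series acts as the composite of its factors, provided the power series vanishes to an order exceeding the sum of their positive degrees in $\partial_s$. This gives hypothesis (ii), and Lemma 1 applies. Finally, if $R_0\neq0$ modulo $\Pp$, multiply $\Delta$ by a coefficient of $R_0$ that is not in $\Pp$. This completes the derivation of Theorem 2.

We have not determined whether the exceptional set $\Delta=0$ can be removed for generators of arbitrary order, as it can in Theorem 1.

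\section{The Converse: Theorem 3}

In this section $L$ is polynomial and $\A$ is the polynomial ring. Call a component $\Pp$ \textit{reduced} if $[E]\A_\Pp=\Pp\A_\Pp$. This is the usual regularity condition on the field equations, imposed only at the generic point.

\begin{theorem}
For every reduced component $\Pp$ there is $\Delta\notin\Pp$ with the following property. An analytic solution $\psi_0$ belonging to $\Pp$, with $\Delta[\psi_0](x_0)\neq0$, has the hole property at $x_0$ if and only if $L$ satisfies a Noether identity (\ref{noether}) with $R\neq0$ modulo $\Pp$.
\end{theorem}

If there is such an identity, the claim is Theorem 2. Suppose there is none.

We first show that $YE'=0$ over $\D$ forces the row $Y$ to vanish. Otherwise, clear denominators, so that $Y$ has coefficients in $\A$ and is non-zero modulo $\Pp$. Then $f=Y(E)$ lies in $\Pp$, and $f'=0$ modulo $\Pp$. Since $K$ is separable over $\mathbb R(x)$, the map $f\mapsto f'$ is injective on $\Pp\A_\Pp/\Pp^2\A_\Pp$ (Matsumura, 1986, sections 25--26). So $f\in\Pp^2\A_\Pp=[E]^2\A_\Pp$. That is, $gf=Y_1(E)$ for some $g\notin\Pp$ and some row of operators $Y_1$ with coefficients in $[E]$. But then $(gY-Y_1)E\equiv0$ is a Noether identity that is non-zero modulo $\Pp$.

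The square matrix $E'$ is therefore invertible over the skew field of fractions of $\D$. Clearing denominators gives a matrix $X$ over $\D$ with
\[
XE'=\operatorname{diag}(P_1,\dots,P_m),\qquad P_i\neq0.
\]
Let $\Delta$ be the product of the denominators occurring here and the numerator of one non-zero top-order coefficient of each $P_i$. Near a point where $\Delta[\psi_0]\neq0$, some constant real covector is non-characteristic for all the analytic operators $P_i[\psi_0]$.

The initial velocity $v$ of a family of solutions satisfies $E'[\psi_0]v=0$, and hence $P_i[\psi_0]v^i=0$. If $v^i$ had non-empty compact support near that point, a non-characteristic hyperplane would touch the support from one side. Holmgren's uniqueness theorem (H\"ormander, 1983, section 8.6) excludes this. So $v=0$, and the hole property fails.

\section{Smooth Solutions: Theorem 4}

It remains to ask whether $\psi_0$ really has to be analytic. On the $(t,x)$-plane take a real field $y$ and complex fields $\phi$ and $\chi$. Put $U=x+iy$ and
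\begin{equation}
L=\operatorname{Re}\big\{\chi\,(\phi_tU_x-\phi_xU_t)\big\}=\operatorname{Re}\big\{\chi\,[(1+iy_x)\phi_t-iy_t\phi_x]\big\}.\label{cubic}
\end{equation}
Varying $\chi$ and $\phi$ gives
\begin{equation}
\phi_t=\frac{iy_t}{1+iy_x}\,\phi_x,\qquad\chi_t=\frac{iy_t}{1+iy_x}\,\chi_x.\label{eom}
\end{equation}
The equation for $y$ is $\operatorname{Re}\{i(\chi_t\phi_x-\chi_x\phi_t)\}=0$, which follows from (\ref{eom}). For an arbitrary real function $p$, consider
\begin{equation}
\delta y=p,\qquad\delta\phi=\frac{i\phi_x}{1+iy_x}\,p,\qquad\delta\chi=\frac{i\chi_x}{1+iy_x}\,p.\label{sym}
\end{equation}
On $U$, $\phi$ and $\chi$, this is the Lie derivative along the complex vector field $(ip/U_x)\partial_x$. It therefore changes the two-form $\chi\,d\phi\wedge dU$ by an exact form. So (\ref{sym}) is a gauge symmetry of the form (\ref{BB}), and it vanishes at no solution. By Theorem 1, every analytic solution has the hole property at every point.

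Any smooth data $(y_0,\phi_0,\chi_0)$ at $t=0$ give a solution independent of $t$, which we call static.

\begin{theorem}
For every $y_0\in C^\infty(\mathbb R)$ there is a meagre set in $C^\infty(\mathbb R,\mathbb C)$ such that, for $\phi_0$ outside it and any smooth $\chi_0$, the static solution is the only smooth solution of (\ref{cubic}) with these data on any strip $|t|<T$. The same uniqueness holds when $y_0=0$ and $\phi_0$ is real and nowhere analytic.
\end{theorem}

We use the approximation theorem of Baouendi and Treves (1981). For the present equation it says that a smooth solution of $d\phi\wedge dU=0$ is, near each point, a uniform limit of polynomials in $U$.

If a solution is not static then, by (\ref{eom}), $y_t\neq0$ somewhere, say at $(t_1,x_1)$ with $t_1>0$. The case $t_1<0$ is symmetric. Choose a smooth, compactly supported $\beta$ with $0\le\beta\le1=\beta(x_1)$. Let $c\in[0,t_1]$ be the least number for which the graph $t=c\beta(x)$, taken over the support of $\beta$, meets the closure of $\{t>0,\ y_t\neq0\}$. Where $0<t<c\beta(x)$ we have $y_t=\phi_t=0$. Hence $y=y_0$ and $\phi=\phi_0$ on the graph.

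Take a small rectangle in the coordinates $(t-c\beta(x),x)$, centred at a point of contact, on which $\phi$ is a uniform limit of polynomials in $U$. The rectangle contains points where $y_t\neq0$, and hence a point where $y\neq y_0(x)$. By the intermediate value theorem, its image under $U$ contains a set
\[
W=\{x+i(y_0(x)\pm v):\ x\in J,\ 0\le v\le1/k\},
\]
for one choice of sign, some closed interval $J$ with distinct rational ends, and some positive integer $k$. The polynomials converge uniformly on $W$. So there is a function $h$, continuous on $W$ and holomorphic in its interior, with
\begin{equation}
h(x+iy_0(x))=\phi_0(x)\qquad(x\in J).\label{ext}
\end{equation}

For fixed $W$, the pairs $(\phi_0,h)$ satisfying (\ref{ext}) form a Fr\'echet space. Its projection to $C^\infty(\mathbb R,\mathbb C)$ is not surjective. Indeed, if $\phi_0$ vanishes on a subinterval of $J$, then $h$ extends holomorphically by zero across the corresponding arc, so $h=0$ and $\phi_0$ vanishes on all of $J$. By Banach's open mapping theorem the image of the projection is meagre. There are only countably many sets $W$, which proves the first assertion. If $y_0=0$ and $\phi_0$ is real, then (\ref{ext}) and Schwarz reflection make $\phi_0$ analytic in the interior of $J$. This proves the second.

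Adding coordinates on which neither $L$ nor the data depend gives examples in every dimension $n\ge2$. The mechanism is related to the observation of Lempert (1997) that the complex vector fields on a compact manifold are not the Lie algebra of a group. Here it occurs within a real polynomial Lagrangian. The Noether identity holds and the field equations are regular, yet for generic smooth data the evolution is unique.

\bigskip

{\Large References}

Abakumova, V. A., and Lyakhovich, S. L., 2026: `Conditional Principle of Least Action: Gauge Algebra and Noether's Second Theorem', arXiv:2611.19097.

Baouendi, M. S., and Treves, F., 1981: `A property of the functions and distributions annihilated by a locally integrable system of complex vector fields', \textit{Annals of Mathematics}, \textbf{113}, 387--421.

Barnich, G., Brandt, F., and Henneaux, M., 2000: `Local BRST cohomology in gauge theories', \textit{Physics Reports}, \textbf{338}, 439--569.

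Bashkirov, D., Giachetta, G., Mangiarotti, L., and Sardanashvily, G., 2005: `Noether's second theorem in a general setting. Reducible gauge theories', \textit{Journal of Physics A}, \textbf{38}, 5329--5344.

Brading, K., and Brown, H. R., 2000: `Noether's Theorems and Gauge Symmetries', arXiv:hep-th/0009058.

Brown, H. R., and Brading, K., 2002: `General covariance from the perspective of Noether's theorems', \textit{Di\'alogos}, \textbf{79}, 59--86.

Fatibene, L., Francaviglia, M., and Mercadante, S., 2010: `Noether Symmetries and Covariant Conservation Laws in Classical, Relativistic and Quantum Physics', arXiv:1001.2886.

Gabber, O., 1981: `The integrability of the characteristic variety', \textit{American Journal of Mathematics}, \textbf{103}, 445--468.

Goldschmidt, H., 1967: `Integrability criteria for systems of nonlinear partial differential equations', \textit{Journal of Differential Geometry}, \textbf{1}, 269--307.

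Gromov, M., 1986: \textit{Partial Differential Relations}, Springer.

Hamilton, R. S., 1977: `Deformation of complex structures on manifolds with boundary. I', \textit{Journal of Differential Geometry}, \textbf{12}, 1--45.

H\"ormander, L., 1983: \textit{The Analysis of Linear Partial Differential Operators I}, Springer.

Hydon, P. E., and Mansfield, E. L., 2011: `Extensions of Noether's Second Theorem: from continuous to discrete systems', \textit{Proceedings of the Royal Society A}, \textbf{467}, 3206--3221.

Kashiwara, M., 1995: `Algebraic study of systems of partial differential equations', \textit{M\'emoires de la Soci\'et\'e Math\'ematique de France}, \textbf{63}.

Kashiwara, M., and Monteiro Fernandes, T., 1986: `Involutivit\'e des vari\'et\'es microcaract\'eristiques', \textit{Bulletin de la Soci\'et\'e Math\'ematique de France}, \textbf{114}, 393--402.

Lempert, L., 1997: `The problem of complexifying a Lie group', \textit{Contemporary Mathematics}, \textbf{205}, 169--176.

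Lyakhovich, S. L., Piontkovski, D., and Sharapov, A. A., 2026: `Physical Solutions and Degrees of Freedom of Linear Gauge Systems', arXiv:2612.32985.

Lyakhovich, S. L., and Sharapov, A. A., 2009: `Normal forms and gauge symmetries of local dynamics', arXiv:0812.4914.

Lyakhovich, S. L., and Sharapov, A. A., 2014: `Gauge symmetries in 2D field theory', arXiv:1312.2671.

Matsumura, H., 1986: \textit{Commutative Ring Theory}, Cambridge University Press.

Noether, E., 1918: `Invariante Variationsprobleme', \textit{Nachr. d. K\"onig. Gesellsch. d. Wiss. zu G\"ottingen, Math-phys. Klasse}, 235--257.

Olver, P. J., 1986: `Noether's theorems and systems of Cauchy--Kovalevskaya type', \textit{Lectures in Applied Mathematics}, \textbf{23}, 81--104.

Olver, P. J., 1993: \textit{Applications of Lie Groups to Differential Equations}, Second Edition, Springer.

T\'oth, G. Zs., 2017: `Noether's theorems and conserved currents in gauge theories in the presence of fixed fields', arXiv:1610.03281.

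Walter, W., 1985: `An elementary proof of the Cauchy--Kowalevsky theorem', \textit{American Mathematical Monthly}, \textbf{92}, 115--126.

\end{document}
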